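\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\Large\bf Three-soliton condition in Hirota's bilinear method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small
{\sc Abstract:}
We prove that a bilinear equation $P(D)f\cdot f=0$ which passes Hirota's
three-soliton test has $N$-soliton solutions for every $N$, provided that
$P$ has no repeated factor and at most one linear factor.
The degree of $P$ and the number of variables are arbitrary.
The proof ultradiscretizes the $N$-soliton sum at all the places of a curve
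in the dispersion manifold.
It extends to irreducible difference and differential-difference equations.
Two examples show that neither assumption on $P$ can be omitted.
}
\end{quotation}

\section{Introduction}\label{sec:intro}

Multi-soliton solutions have two standard sources, the tau functions of
integrable hierarchies \cite{JM} and Hirota's direct method \cite{H1,H2}.
The first starts from an algebraic structure and derives equations from it.
The second starts from an equation
\begin{equation}\label{eq:bil}
P(D)\,f\cdot f=0,
\end{equation}
where $D=(D_1,\ldots,D_d)$ are the Hirota derivatives and $P$ is an even
polynomial with $P(0)=0$, and looks for a finite sum of exponentials.
Solutions with one or two solitons always exist.
Those with $N$ solitons require the Hirota condition, namely that
\begin{equation}\label{eq:H}
H_N(k_1,\ldots,k_N)=\sum_{\sigma\in\{\pm1\}^N}
P(\sigma_1k_1+\cdots+\sigma_Nk_N)
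\prod_{i<j}\sigma_i\sigma_jP(\sigma_ik_i-\sigma_jk_j)
\end{equation}
vanish when the wave vectors $k_i$ obey the dispersion relation $P(k_i)=0$.

The case $N=3$ has served as a test of integrability since the 1980s.
Hietarinta used it in a systematic search for soliton equations \cite{Hi1}.
The dispersive equations that he found also pass the four-soliton test and
the Painlev\'e test \cite{GRH,Hi2}.
The same test has been applied to difference equations \cite{HZ}.
Behind this practice is the conjecture that the three-soliton condition
implies all the others. See \cite{Hi2,Ma2} for discussions of the problem.

For a given equation, the Hirota condition is usually proved by a
determinant or Pfaffian formula, or by counting zeros.
The latter argument goes back to Hirota's treatment of the KdV equation
\cite{H1}. It was developed by Newell and Zeng \cite{NZ} and by Ma
\cite{Ma1,Ma2}, and it is the closest earlier work to ours.
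One parametrizes the dispersion relation by polynomials and compares the
zeros of $H_N$ at $k_i=\pm k_j$ with its degree.
For suitable classes of $P$ this leaves finitely many $N$ to check, with a
bound that depends on $P$.
To our knowledge it has remained open whether $N=3$ suffices.

In this paper we answer the question.
Theorem \ref{th:main} says that $N=3$ suffices whenever $P$ has no repeated
factor and at most one linear factor. This includes every irreducible $P$.
If there are more linear factors, the conclusion still holds for dispersive
solitons.
Theorem \ref{th:diff} is the corresponding result for irreducible difference
and differential-difference equations.
Without assumptions on $P$ the conjecture is false, as
Examples \ref{ex:lines} and \ref{ex:cube} show.

The ultradiscrete form of one of our estimates follows the work of Kuniba, Sakamoto and Yamada \cite{KSY} on
the box-ball system.
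They write an $N$-soliton tau function as a sum over subsets of solitons and
let its parameters degenerate.
Under this ultradiscretization \cite{TTMS} the sum becomes an extremum over
subsets, which they identify by combining a bilinear recursion with an
evaluation on asymptotic states.
Their degeneration is designed so that the leading terms cannot cancel.
We apply the same limit to (\ref{eq:H}), but use many degenerations at once.
Set $N=n+1$ and let one wave vector $z$ run over a curve in the dispersion
manifold. After a normalization, $H_N$ becomes a rational function $R$ on the
curve, and each place $v$ of the curve gives the bound
\[
\ord_vR\ \ge\ \tau_v=\min_{\sigma\in\{\pm1\}^n}
\Bigl\{\ord_vP\Bigl(z+\sum_j\sigma_jk_j\Bigr)
-\sum_j\ord_vP(z+\sigma_jk_j)\Bigr\}.
\]
At infinity this bound is all that we need.
At the finite places the leading terms are forced to cancel.
The outcome is shown in the following table, where $L_v$ and $\mu_v$ are
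integers with $\sum L_v\ge\max(1,\sum\mu_v)$.

\begin{center}
\begin{tabular}{c|c|c|c}
place & infinity & resonance & origin\\
\hline
the soliton $z$ & is asymptotic & fuses with another & disappears\\
\hline
tool & $\tau_v$ & bootstrap relation & parity\\
\hline
bound on $\ord_vR$ & $(n-1)L_v$ & $0$ & $-(n-2)\mu_v$
\end{tabular}
\end{center}

\noindent
The bounds have a positive sum, so $R$ vanishes.
The bootstrap relation says that the phase shift of a fused soliton is the sum
of the phase shifts of its constituents. It is familiar from resonant
solitons \cite{Mi} and from factorized scattering \cite{ZZ}.
We derive it from the three-soliton condition, with multiplicities, by a
recursion along arithmetic progressions.

We proceed as follows.
Section \ref{sec:hc} recalls the Hirota condition and states
Theorem \ref{th:main}.
Section \ref{sec:boot} establishes the bootstrap relation.

Section \ref{sec:ud} introduces $R$ and $\tau_v$, and deduces the theorem from
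two propositions.
The first provides the curve and is proved in Section \ref{sec:curve}.
The second gives the cancellation and is proved in Section \ref{sec:cancel}.

Section \ref{sec:diff} treats difference equations, and Section \ref{sec:ex}
contains the counterexamples.
Appendix \ref{app:hyp} proves the elementary facts on hypersurfaces used in the
text.

\section{Hirota condition}\label{sec:hc}

\subsection{Preliminary}\label{subsec:pre}
Let $V=\C^d$. Let $P$ be a nonzero polynomial on $V$ with $P(-k)=P(k)$ and
$P(0)=0$. The dispersion manifold is $X=\{k\in V\mid P(k)=0\}$.
An irreducible component of $X$ is called {\em linear} if it is an affine
hyperplane and {\em curved} otherwise.
Curved components carry the dispersive solitons.
If $Y$ is a component, so is $-Y$.

The stabilizer $S(Y)=\{s\in V\mid Y+s=Y\}$ is an algebraic subgroup of $V$,
hence a linear subspace.
We call $Y$ a {\em cylinder} if $S(Y)\neq0$, and a {\em cone} if $\C Y=Y$.
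A curved component has $\dim S(Y)\le d-2$, and we call it {\em planar} when
equality holds. For a curved $Y$ we set
\[
\Sigma(Y)=\{c\in V\mid c+Y\subseteq X\ \hbox{ or }\ c-Y\subseteq X\}.
\]

Fix a countable algebraically closed field $\F\subset\C$ over which $P$ is
defined.
A point of an irreducible variety is {\em generic} over a field if it lies on
no proper subvariety defined over that field.
When no field is mentioned, $\F$ is meant.
Thus if $c\notin\Sigma(Y)$ and $k\in Y$ is generic over $\F(c)$, then
$P(c\pm k)\neq0$.

\begin{lemma}\label{le:geo}
Let $Y$ be a curved component and $Y'$ any component.
\begin{enumerate}
\item $Y'+Y$ and $Y'-Y$ are dense in $V$.
\item $\Sigma(Y)$ is a finite union of cosets of $S(Y)$, and contains $0$.
\item If $k\in Y$ is generic, then $P(z)$ and $P(z+k)$ are coprime.
\item If $T\in V$ is tangent to $Y$ at a point generic over $\F(T)$, then
$T\in S(Y)$.
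\item $\C Y$ is dense in $V$ unless $Y$ is a cone.
A planar component is not a cone.
\end{enumerate}
\end{lemma}
The proof is given in Appendix \ref{app:hyp}.

\subsection{$N$-soliton tau function}
Set
\begin{equation}\label{eq:a}
a(z,k)=-\frac{P(z-k)}{P(z+k)},\qquad
\hbox{so that }\ a(z,k)=a(k,z)=a(-z,k)^{-1}.
\end{equation}
Take $k_1,\ldots,k_N\in X$ with $P(k_i+k_j)\ne0$ for $i\neq j$.
Write $A_{ij}=a(k_i,k_j)$ and $\eta_i=k_i\cdot x+\eta^0_i$.
The $N$-soliton tau function is
\begin{equation}\label{eq:tau}
f=\sum_{I\subseteq\{1,\ldots,N\}}A_I\,e^{\eta_I},\qquad
A_I=\prod_{i,j\in I,\ i<j}A_{ij},\qquad \eta_I=\sum_{i\in I}\eta_i .
\end{equation}
For $\sigma\in\{\pm1\}^N$ put $\sigma\cdot k=\sum_i\sigma_ik_i$, and let
$c_\sigma=c_{-\sigma}$ be the product of the $A_{ij}$ over the pairs $i<j$ with
$\sigma_i=\sigma_j$. Then
\begin{equation}\label{eq:G}
G(k_1,\ldots,k_N):=\sum_\sigma c_\sigma P(\sigma\cdot k)
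=\frac{(-1)^{N(N-1)/2}\,H_N(k_1,\ldots,k_N)}{\prod_{i<j}P(k_i+k_j)} .
\end{equation}
Substitute (\ref{eq:tau}) into (\ref{eq:bil}), and collect the pairs of subsets
with intersection $I$ and symmetric difference $J$. This gives
\[
P(D)f\cdot f=\sum_{I\cap J=\emptyset}A_I^2
\Bigl(\prod_{i\in I,\,j\in J}A_{ij}\Bigr)\,
G\bigl((k_j)_{j\in J}\bigr)\,e^{2\eta_I+\eta_J}.
\]
Hence $f$ is a solution for all $\eta^0_i$ if and only if the sum (\ref{eq:H})
vanishes for every subfamily of $k_1,\ldots,k_N$.
Note that $H_N$ is symmetric, that $H_1=2P$, and that $H_2=0$.

\subsection{Three-soliton criterion}
We call $(k_1,\ldots,k_N)\in X^N$ {\em admissible} if it lies in a product of
components of which at most one is linear.

\begin{theorem}\label{th:main}
Suppose that $P$ has no repeated factor.
\begin{enumerate}
\item If $H_3$ vanishes on all admissible triples, then $H_N$ vanishes on all
admissible $N$-tuples for every $N$.
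\item Suppose also that $P$ has at most one linear factor.
If $H_3$ vanishes on all triples of points of curved components, then $H_N$
vanishes on $X^N$ for every $N$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{subsec:proof}.
In part (2), a linear component $\Lambda$ satisfies $\Lambda=-\Lambda$ and is
therefore a subspace.
If $k_i,k_j\in\Lambda$, then $P(k_i\pm k_j)=0$ and $H_N$ vanishes trivially.
So in both parts only admissible tuples need to be considered.

\begin{example}
Hietarinta \cite{Hi1,Hi2} found that the three-soliton condition holds for
\[
(D_x^4-D_xD_t^3+\alpha D_x^2+\beta D_xD_t+\gamma D_t^2)\,f\cdot f=0
\]
with arbitrary constants $\alpha,\beta,\gamma$.
The quartic part has four distinct linear factors, so $P$ has no repeated
factor.
A line in $X$ must be parallel to a zero line of the quartic part.
It must also pass through $0$, for otherwise $P$ restricts to a cubic on it.
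Thus there is no linear component if the quartic and quadratic parts are
coprime.
In that case Theorem \ref{th:main} shows that (\ref{eq:tau}) is a solution for
every $N$.
\end{example}

Until the end of Section \ref{sec:cancel} we assume the hypothesis of (1) or
(2). We may suppose that $X$ has a curved component.
Let $S_0$ be the intersection of the stabilizers of all the components.
Each irreducible factor of $P$ is invariant under $S_0$, so we may replace $V$
by $V/S_0$. From now on
\begin{equation}\label{eq:norm}
S_0=0,\qquad d\ge2 .
\end{equation}

\section{Bootstrap relation}\label{sec:boot}

\subsection{Recursion along a progression}
Introduce the polynomial
\begin{equation}\label{eq:B}
\begin{split}
B(z;k,k')={}&P(z+k+k')P(z-k')P(k-k')\\
&+P(z+k-k')P(z+k')P(k+k').
\end{split}
\end{equation}
By (\ref{eq:a}) it can be written as
\begin{equation}\label{eq:Ba}
\begin{split}
B(z;k,k')={}&P(z+k+k')P(z+k')P(k+k')\\
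&\times\bigl(a(z,k')a(k,k')-a(z+k,k')\bigr).
\end{split}
\end{equation}
Sorting the terms of $H_3(z,k,k')$ by the relative sign of $z$ and $k$ gives
the bilinear identity
\begin{equation}\label{eq:H3}
\tfrac12H_3(z,k,k')=P(z-k)\,B(z;k,k')+P(z+k)\,B(z-k;k,k').
\end{equation}
Let ${\mathcal O}_{z_0}$ be the local ring of $V$ at $z_0$.
It is a unique factorization domain.

\begin{proposition}\label{pr:boot}
Let $k$ be a generic point of a curved component, and $k'$ any point of a
curved component. Let $z_0\in V$ be such that $z_0+\C k\not\subseteq X$. Then
\[
B(z;k,k')\in\bigl(P(z),\,P(z+k)\bigr)\,{\mathcal O}_{z_0}.
\]
\end{proposition}

\begin{proof}
For an integer $r$ set $p_r=P(z+rk)$ and $B_r=B(z+rk;k,k')$.
Let $(\ast_r)$ be the statement $B_r\in(p_r,p_{r+1}){\mathcal O}_{z_0}$.
We have to prove $(\ast_0)$.
The polynomial $r\mapsto P(z_0+rk)$ is nonzero, so $p_r$ is a unit and
$(\ast_r)$ holds for all large $|r|$.

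Call $r$ good if $H_3(\,\cdot\,,k,k')$ vanishes on every component through
$z_0+rk$. Since $P$ has no repeated factor, (\ref{eq:H3}) gives
\[
p_{r-1}B_r+p_{r+1}B_{r-1}\in p_r{\mathcal O}_{z_0}
\qquad\hbox{for good } r.
\]
Suppose that $r$ is good and $B_{r-1}=\alpha p_{r-1}+\beta p_r$.
Then $p_r$ divides $p_{r-1}(B_r+\alpha p_{r+1})$.
By Lemma \ref{le:geo} (3), $p_r$ and $p_{r-1}$ are coprime, so $(\ast_r)$
follows. The converse is proved in the same way.
Thus $(\ast_{r-1})$ and $(\ast_r)$ are equivalent for good $r$.

Under hypothesis (1) of Theorem \ref{th:main}, every $r$ is good.
Under hypothesis (2), $r$ is good unless $z_0+rk$ lies on the linear component
$\Lambda$. This happens for at most one $r$, because $k\notin\Lambda$.
So either all $r\le0$ or all $r\ge1$ are good, and we reach $(\ast_0)$ from one
of the two ends.
\end{proof}

\subsection{Two consequences}
The first lemma restricts the translations that carry one component to another.

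\begin{lemma}\label{le:planar}
If $Y$ is planar and $c\in X\cap\Sigma(Y)$, then $c\in S(Y)$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $-Y$ if necessary, assume $c+Y\subseteq X$.
Take independent generic points $k,k'\in Y$ over $\F(c)$.
By Lemma \ref{le:geo} (5), $c+\C k\not\subseteq X$.
Since $P(c)=P(c+k)=0$, Proposition \ref{pr:boot} gives $B(c;k,k')=0$.
The second term of (\ref{eq:B}) vanishes, and $P(c+k+k')P(k-k')\ne0$ by
Lemma \ref{le:geo} (1). Hence $P(k'-c)=0$. We have shown that
\[
c\in X,\quad c+Y\subseteq X\quad\Longrightarrow\quad -c+Y\subseteq X
\]
for every planar $Y$.
Apply this to the point $-c$ and the planar component $c+Y$.
We get $2c+Y\subseteq X$, and by repetition $rc+Y\subseteq X$ for all $r\ge0$.
Two of these components coincide, so a positive multiple of $c$ lies in the
subspace $S(Y)$.
\end{proof}

The second lemma concerns the resonance of a soliton with its negative.

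\begin{lemma}\label{le:two}
Let $d=2$, and let $k$ be a generic point of a curved component $Y$.
Then $P(z+k)$, as a function of $z\in-Y$, has a zero of order exactly $2$ at
$z=-k$.
\end{lemma}

\begin{proof}
The order is at least $2$, because $P$ is even and $P(0)=0$.
It is the same for all generic $k$. Suppose that it is at least $3$.
Let $\gamma$ be a regular local parametrization of $Y$, and set
\[
k=\gamma(s),\quad k'=\gamma(s'),\quad z=-\gamma(s-t),\quad
\varphi_\pm(s)=P(\gamma(s)\pm\gamma(s')).
\]
The functions $\varphi_\pm$ are not identically zero, by
Lemma \ref{le:geo} (1).
Write $P(k'+w)=\ell(w)+q(w)+O(|w|^3)$ with $\ell$ linear and $q$ quadratic.
Since $z+k=t\gamma'(s)+O(t^2)$, formula (\ref{eq:B}) gives
\[
B(z;k,k')=t^2\Bigl(\ell(\gamma'(s))\,
(\varphi_-'\varphi_+-\varphi_+'\varphi_-)
+2q(\gamma'(s))\,\varphi_+\varphi_-\Bigr)+O(t^3).
\]
The line $\C k$ is not contained in $X$, by Lemma \ref{le:geo} (5).
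So Proposition \ref{pr:boot} at $z_0=-k$ shows that $B=O(t^3)$ for generic $k$.
Therefore
\begin{equation}\label{eq:log}
\frac{d}{ds}\log\frac{\varphi_-}{\varphi_+}
=-\frac{2q(\gamma'(s))}{\ell(\gamma'(s))}
\end{equation}
holds identically.

Compare the residues at $s=s'$ for generic $s'$.
Differentiating $P(\gamma)=0$ gives $\ell(\gamma'(s'))=0$ and
$\ell(\gamma''(s'))=-2q(\gamma'(s'))$.
The last number is nonzero, since $Y$ is curved and $\ell\ne0$.
So the right hand side of (\ref{eq:log}) has residue $1$.
On the other hand, $\varphi_+$ and $\varphi_-$ are symmetric in $s$ and $s'$,
and hence vanish to even order along the diagonal.
So the left hand side has an even residue, which is a contradiction.
\end{proof}

\section{Ultradiscrete Hirota sum}\label{sec:ud}

\subsection{Restriction to a curve}
Let $N=n+1\ge3$. Let $Y,Y_1,\ldots,Y_n$ be components, with $Y_1,\ldots,Y_n$
curved. Set $\Sigma=\Sigma(Y_1)\cup\cdots\cup\Sigma(Y_n)$.
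We choose the following data in order:
\begin{itemize}
\item a generic point $z_*\in Y$;
\item an irreducible curve $C\subseteq Y$ through $z_*$, closed in $V$;
\item a countable algebraically closed field $\F_1\supseteq\F(z_*)$ over which
$C$ is defined;
\item points $k_j\in Y_j$ that are generic and independent over $\F_1$.
\end{itemize}
Write $K=(k_1,\ldots,k_n)$.
By Lemma \ref{le:geo} (1), the $A_{ij}$ are finite and nonzero, and
$P(z_*\pm k_j)\neq0$.

With $c_\sigma$ now referring to $K$, define
\begin{equation}\label{eq:Psi}
\Psi_K(b_1,\ldots,b_n;u)=\sum_{\sigma\in\{\pm1\}^n}c_\sigma
\Bigl(\prod_{j:\,\sigma_j=1}b_j\Bigr)P(u+\sigma\cdot k).
\end{equation}
By (\ref{eq:G}) we have
\begin{equation}\label{eq:GPsi}
G(z,k_1,\ldots,k_n)=2\Psi_K\bigl(a(z,k_1),\ldots,a(z,k_n);z\bigr).
\end{equation}
Our object is the following rational function on $C$:
\begin{equation}\label{eq:R}
R(z)=\frac{G(z,k_1,\ldots,k_n)}{2\prod_jP(z-k_j)}
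=\sum_\sigma c_\sigma\,
\frac{(-1)^n\sigma_1\cdots\sigma_n\,P(z+\sigma\cdot k)}
{\prod_jP(z+\sigma_jk_j)}.
\end{equation}

A place $v$ of $C$ is a point of its smooth projective model.
If $t$ is a local parameter at $v$ and $t=e^{-1/\epsilon}$, then
$\ord_vF=-\lim_{\epsilon\to+0}\epsilon\log|F|$.
So every place defines an ultradiscretization. Applied to (\ref{eq:R}), it gives
\begin{equation}\label{eq:ud}
\ord_vR\ge\tau_v:=\min_\sigma\Bigl\{\ord_vP(z+\sigma\cdot k)
-\sum_j\ord_vP(z+\sigma_jk_j)\Bigr\}.
\end{equation}

If $v$ is at infinity, define an integer $L_v$ and a nonzero polynomial $P_v$ by
\begin{equation}\label{eq:Lv}
P(z(t)+u)=t^{-L_v}\bigl(P_v(u)+O(t)\bigr)\qquad(u\in V).
\end{equation}
We take $t$, and hence $P_v$, to be defined over $\F_1$.
If $v$ lies over $0\in V$, let $\mu_v$ be the order of vanishing of the vector
$z(t)$.

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:proof}
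We use two propositions, to be proved in Sections \ref{sec:curve} and
\ref{sec:cancel}.

\begin{proposition}\label{pr:curve}
Any $N$ components, of which at most one is linear, can be ordered as
$Y,Y_1,\ldots,Y_n$, and $C$ can be chosen, so that the $Y_j$ are curved and the
following hold for all $j$ and both signs.
\begin{itemize}
\item[(C1)] $C\cap\Sigma\subseteq\{0\}$.
If $v$ lies over $0$, then $\ord_vP(z\pm k_j)=\mu_v$.
\item[(C2)] If $z_0\in C$ and $z_0\pm k_j\in X\cap\Sigma$, then $d=2$,
$C=\mp Y_j$ and $z_0=\mp k_j$.
\item[(C3)] If $z_0\in C$ and $z_0\ne0$, then $z_0+\C k_j\not\subseteq X$.
\item[(C4)] If $v$ is at infinity, then $\ord_vP(z\pm k_j)=-L_v$.
The sum $L$ of the $L_v$ over these places is positive.
\end{itemize}
\end{proposition}

\begin{proposition}\label{pr:cancel}
Let $C$ be as in Proposition \ref{pr:curve}.
Suppose that $H_n$ and $H_{n-1}$ vanish on admissible tuples.
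Then $\ord_vR\ge-(n-2)\mu_v$ if $v$ lies over $0$, and $\ord_vR\ge0$ at every
other finite place.
\end{proposition}

We prove by induction that $H_N$ vanishes on admissible tuples.
The cases $N=1,2$ are clear. Let $N=n+1\ge3$.
At a place at infinity, (\ref{eq:Lv}) gives
$\ord_vP(z+\sigma\cdot k)\ge-L_v$ for all $\sigma$.
By (C4) and (\ref{eq:ud}) we obtain
\[
\ord_vR\ge\tau_v\ge(n-1)L_v .
\]
By (C4) again, $P(z+k_1)$ has exactly $L$ zeros at the finite places, counted
with multiplicity. So (C1) gives $\sum_v\mu_v\le L$, where the sum runs over
the places above $0$.
If $R$ were nonzero, Proposition \ref{pr:cancel} would yield
\[
0=\sum_v\ord_vR\ \ge\ (n-1)L-(n-2)\sum_v\mu_v\ \ge\ L\ >\ 0 .
\]
Hence $R=0$, and in particular $H_N(z_*,k_1,\ldots,k_n)=0$.
This point is generic in $Y\times Y_1\times\cdots\times Y_n$, so $H_N$
vanishes on the whole product. \hfill$\square$

\section{Choice of the curve}\label{sec:curve}

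Here we prove Proposition \ref{pr:curve}.
Take as $Y$ the linear component, if there is one.
Otherwise take a cone or a cylinder, if there is one, and failing that any of
the $N$ components. A linear component is a cylinder, since $d\ge2$.
There are three cases.
\begin{itemize}
\item[(I)] $Y$ is a cone. Set $C=\C z_*$.
\item[(II)] $Y$ is a cylinder but not a cone. Set $C=z_*+\C s$, where
$s\in S(Y)$ is nonzero and defined over $\F$.
\item[(III)] None of the $N$ components is a cone or a cylinder.
Intersect $Y$ with a general affine plane through $z_*$, and let $C$ be the
component through $z_*$.
\end{itemize}
In case (III) the set $\Sigma$ is finite.
The plane misses it if $d\ge3$, and $C=Y$ if $d=2$.
We write $S_j=S(Y_j)$.

\medskip\noindent
{\it Proof of} (C1).
In case (III) the inclusion is clear for $d\ge3$.
For $d=2$ every curved component is planar with trivial stabilizer, so
Lemma \ref{le:planar} gives $X\cap\Sigma=\{0\}$.

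In cases (I) and (II), suppose that $z_0\in C\cap\Sigma(Y_j)$, with $z_0\neq0$
in case (I). Then $z_0$ lies in a coset $c+S_j$ defined over $\F$.
It follows that $z_*$, and hence $Y$, lies in $\C c+S_j$ in case (I), and in
$c+S_j+\C s$ in case (II).
This forces $\dim S_j=d-2$, and Lemma \ref{le:planar} gives $z_0\in S_j$.
In case (I) we get $Y\subseteq S_j$. In case (II) we get $Y=S_j+\C s$, which is
a cone. Both are impossible.

Thus $0\in C$ occurs only in case (I), or in case (III) with $d=2$.
At a place over $0$ write $z=t^{\mu_v}T+\cdots$ with $T\neq0$ defined over
$\F_1$. Then $T\notin S_j$, because $T$ is proportional to $z_*$ or $S_j=0$.
Since $P$ has no repeated factor, Lemma \ref{le:geo} (4) shows that the
derivative of $P$ at $k_j$ in the direction $T$ is nonzero.
So $P(z\pm k_j)=P(k_j\pm z)$ has order $\mu_v$.

\medskip\noindent
{\it Proof of} (C2).
The assumption implies $\pm k_j\in\Sigma-C$.
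In cases (I) and (II), $\Sigma-C$ is a finite union of proper affine subspaces
defined over $\F_1$. It cannot contain a generic point of a curved component.
In case (III) it has dimension one, which forces $d=2$.
Then $z_0\pm k_j\in X\cap\Sigma=\{0\}$.
So $C=Y$ contains the generic point $\mp k_j$ of $\mp Y_j$, and the two curves
coincide.

\medskip\noindent
{\it Proof of} (C3).
Suppose that $z_0+\C k_j\subseteq X$.
If $z_0$ were defined over $\F_1$, we would have $z_0+Y_j\subseteq X$, contrary
to (C1). So $z_0$ is generic in $C$ over $\F_1$.
As $z_*\in C$ is a smooth point of $X$, so is $z_0$.
Hence the line $z_0+\C k_j$ lies in $Y$.

In cases (I) and (II), a dilation or a translation preserving $Y$ carries $z_0$
to $z_*$. It carries our line to $z_*+\C k_j$, which contradicts
$P(z_*+k_j)\ne0$.

In case (III), take $\lambda$ transcendental over $\F_1(z_0,k_j)$ and set
$w=\lambda k_j$.
By Lemma \ref{le:geo} (5), $w$ is generic in $V$ over $\F_1$.
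So it has transcendence degree at least $d-1$ over $\F_1(z_0)$.
It also lies in the tangent hyperplane of $Y$ at $z_0$, and is therefore a
generic point of that hyperplane over $\F_1(z_0)$.
Since $z_0+w\in Y$, the component $Y$ contains a hyperplane.
This is a contradiction.

\medskip\noindent
{\it Proof of} (C4).
We need $P_v(\pm k_j)\neq0$.
In case (II), $P_v(u)$ is proportional to $P^{\rm top}(z_*+u)$, where
$P^{\rm top}(u)$ is the leading coefficient of $P(u+\lambda s)$ in $\lambda$.
The polynomial $P^{\rm top}$ is defined over $\F$, and $z_*\pm k_j$ is generic
in $V$ by Lemma \ref{le:geo} (1). So the claim holds.

In cases (I) and (III), write $z(t)=t^{-e}T+\cdots$ with $e\ge1$ and $T\ne0$.
As in the proof of (C1), $T\notin S_j$.
For $\lambda\in\C$ put $t'=t(1+\lambda t^e)$. As $t\to0$ we have
\[
t'/t\to1,\qquad z(t')-z(t)\to-e\lambda T .
\]
Comparing (\ref{eq:Lv}) at $t$ and at $t'$ gives $P_v(u-e\lambda T)=P_v(u)$.
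So each component of $\{P_v=0\}$ is invariant under $\C T$, and $\pm Y_j$ is
not among them. This proves the claim.

Finally, $L$ is the number of finite zeros of $P(z+u)$ on $C$ for generic $u$.
It is positive if $X-C$ is dense in $V$.
Otherwise, for each component $Y'$, the closure of $Y'-C$ equals $Y'-z$ for all
$z\in C$. Then $C-C\subseteq S_0$, contrary to (\ref{eq:norm}).
\hfill$\square$

\section{Cancellation at the finite places}\label{sec:cancel}

Here we prove Proposition \ref{pr:cancel}.

\subsection{Places over the origin}

\begin{lemma}\label{le:par}
If $G(k_1,\ldots,k_n)=0$, then $\Psi_K(b;u)$ and its first derivatives vanish
at $b=(1,\ldots,1)$, $u=0$.
\end{lemma}

\begin{proof}
The value at this point is $G(k_1,\ldots,k_n)$.
The terms $\sigma$ and $-\sigma$ of (\ref{eq:G}) are equal, so the derivative
in $b_j$ is half of this value.
The derivative in $u$ is $\sum_\sigma c_\sigma\,dP(\sigma\cdot k)$.
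It vanishes because $dP$ is odd and $c_\sigma=c_{-\sigma}$.
\end{proof}

Let $v$ lie over $0$, and write $\mu=\mu_v$.
The function $P(k_j-z)+P(k_j+z)$ has no constant or linear term in $z$, so it
is $O(t^{2\mu})$. By (C1) we obtain $a(z,k_j)=1+O(t^\mu)$.
Since $H_n(K)=0$, Lemma \ref{le:par} and (\ref{eq:GPsi}) show that the
numerator of the first expression in (\ref{eq:R}) is $O(t^{2\mu})$.
Its denominator has order $n\mu$. Hence $\ord_vR\ge-(n-2)\mu$.

\subsection{Resonances}
Let $v$ lie over a point $z_0\ne0$ of $C$.
If none of the $P(z_0\pm k_j)$ vanishes, then $R$ is regular at $v$.
So assume, after renumbering, that $P(z_0+k_1)P(z_0-k_1)=0$.
Then $z_0$ is algebraic over $\F_1(k_1)$, and each $k_j$ with $j\ge2$ is
generic over $\F_1(k_1,z_0)$.
By (C1) it follows that
\begin{equation}\label{eq:unit}
P(z_0\pm k_j)\neq0\qquad(j\ge2).
\end{equation}

Let $K'=(k_2,\ldots,k_n)$ and define
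\[
b_j^\pm=a(z,k_j)\,a(\pm k_1,k_j),\qquad
\Psi^\pm=\Psi_{K'}(b_2^\pm,\ldots,b_n^\pm;\,z\pm k_1).
\]
By (\ref{eq:unit}) these functions lie in ${\mathcal O}_{z_0}$.
Splitting the sum (\ref{eq:Psi}) according to $\sigma_1$ gives
\[
R(z)\prod_{j\ge2}P(z-k_j)
=-\frac{\Psi^+}{P(z+k_1)}
+\Bigl(\prod_{j\ge2}A_{1j}\Bigr)\frac{\Psi^-}{P(z-k_1)} .
\]
It is therefore enough to show that
\begin{equation}\label{eq:goal}
\ord_v\Psi^\pm\ge\ord_vP(z\pm k_1).
\end{equation}
The two signs are exchanged by replacing $k_1$ and $Y_1$ with their negatives,
so we treat the upper one.
Put $u=z+k_1$ and $u_0=z_0+k_1$.
We may assume $u_0\in X$, since otherwise (\ref{eq:goal}) is trivial.

\medskip\noindent
{\it Case 1: $u_0\notin\Sigma$.}
Then $P(u_0\pm k_j)\ne0$ for $j\ge2$.
Let $J$ be the ideal of ${\mathcal O}_{z_0}$ generated by $P(z)$ and $P(u)$.
By (C3), Proposition \ref{pr:boot} applies and gives $B(z;k_1,k_j)\in J$.
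The factors in the first line of (\ref{eq:Ba}) are units, so
\[
b_j^+\equiv a(u,k_j)\pmod J\qquad(j\ge2).
\]
Using (\ref{eq:GPsi}) for $K'$, we find
\[
2\Psi^+\equiv G(u,k_2,\ldots,k_n)\pmod J .
\]
By (\ref{eq:G}), the right hand side is a unit times $H_n(u,k_2,\ldots,k_n)$.
As a polynomial in $u$, the latter vanishes on $X$ by assumption, because
$k_2,\ldots,k_n$ lie on curved components.
It is thus divisible by $P(u)$, and $\Psi^+\in J$.
Since $P(z)$ vanishes on $C$, this proves (\ref{eq:goal}).

\medskip\noindent
{\it Case 2: $u_0\in\Sigma$.}
By (C2) we have $d=2$, $C=-Y_1$ and $z_0=-k_1$.
Then $u=O(t)$, and $b_j^+=1+O(t)$ by (\ref{eq:a}).
Since $H_{n-1}(K')=0$, Lemma \ref{le:par} for $K'$ gives $\ord_v\Psi^+\ge2$.
By Lemma \ref{le:two}, $\ord_vP(u)=2$.
This proves (\ref{eq:goal}) and Proposition \ref{pr:cancel}.
\hfill$\square$

\medskip\noindent
{\it Summary of proofs.}
The three-soliton condition gives Proposition \ref{pr:boot}, and with it
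Lemmas \ref{le:planar} and \ref{le:two}.
These lead to Propositions \ref{pr:curve} and \ref{pr:cancel}, from which
Theorem \ref{th:main} was deduced in Section \ref{subsec:proof}.
The hypothesis on $H_3$ entered only through Proposition \ref{pr:boot}, and the
induction covered $N=3$. We have therefore also obtained the following
equivalence.

\begin{theorem}\label{th:equiv}
Suppose that $P$ has no repeated factor and satisfies (\ref{eq:norm}).
Then the following are equivalent.
\begin{enumerate}
\item $H_3$ vanishes on all admissible triples.
\item The conclusion of Proposition \ref{pr:boot} holds for all $k,k',z_0$ as
stated there.
\item $H_N$ vanishes on all admissible $N$-tuples for every $N$.
\end{enumerate}
\end{theorem}

\section{Difference equations}\label{sec:diff}

Let $\xi_1,\ldots,\xi_d$ be the coordinates of a wave vector, and let
\[
P\in\C[\xi_1,\ldots,\xi_m,\,e^{\pm\xi_{m+1}},\ldots,e^{\pm\xi_d}]
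\]
be even with $P(0)=0$.
Then (\ref{eq:bil}) is a difference or differential-difference equation.
The Toda lattice and the Hirota--Miwa equation are of this form.
We regard $P$ as a function on the group $V=\C^m\times(\C^\times)^{d-m}$,
written additively. The formulas (\ref{eq:H}) and
(\ref{eq:a})--(\ref{eq:G}) keep their meaning.

\begin{theorem}\label{th:diff}
Suppose that $P$ is irreducible in this ring.
If $H_3$ vanishes on $X^3$, then $H_N$ vanishes on $X^N$ for every $N$.
\end{theorem}

\begin{proof}
Let $S$ be the stabilizer of $X$ in $V$.
For $c\in S$, the ratio $P(z+c)/P(z)$ is a unit of the ring.
It is a constant $\kappa(c)$, since a translation does not change the set of
exponentials occurring in $P$.
As $P$ is even, $\kappa(c)=\kappa(-c)$, and so $\kappa(c)=\pm1$.
Hence $P$ descends to the quotient of $V$ by the identity component of $S$.
If this quotient is a vector space, Theorem \ref{th:main} applies.
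So we assume that $S$ is finite and that the torus
${\mathbb T}=(\C^\times)^{d-m}$ is nontrivial.

Since $P$ vanishes to second order at $0$, the hypersurface $X$ is singular and
is not a coset of a subgroup.
Thus $d\ge2$, and no nontrivial character of $V$ is constant on $X$.
Parts (1), (3) and (4) of Lemma \ref{le:geo} hold for $Y=Y'=X$, with the
conclusion $T=0$ in (4). Indeed, a failure of any of them would make $S$
infinite. Moreover $\Sigma=S\subseteq X$.
Proposition \ref{pr:boot} holds with the same proof, provided that
$P(z_0+rk)\neq0$ for some integer $r\le0$.

Regard $V$ as an open subset of $\C^d$, and choose $C$ as in case (III).
It misses $S$ if $d\ge3$, and equals $X$ if $d=2$.
The proofs of (C1) and (C2) carry over, with the point $0$ replaced by the
points of $S$.

In place of (C3), we show that no $z_0\in C\setminus S$ satisfies
$z_0\pm rk_j\in X$ for all integers $r\le0$.
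The Zariski closure of the set of these multiples of $k_j$ is a subgroup.
It contains $k_j$. It also contains ${\mathbb T}$, because no nontrivial
character takes the value $1$ at $k_j$.
So such a $z_0$ would lie in $\{z\mid z+{\mathbb T}\subseteq X\}$.
This is a proper closed subset of $X$ defined over $\F$, and it does not
contain $z_*$. Hence $z_0$ would be defined over $\F_1$.
But then $z_0+k_j\in X$ implies $z_0\in S$.

For (C4), let $v$ be a place of $C$ that does not lie over a point of $V$.
If the $\C^m$ part of $z(t)$ has a pole, the argument of
Section \ref{sec:curve} shows that $P_v$ is invariant under a line in $\C^m$.
Otherwise the ${\mathbb T}$ part has a nonzero vector of orders $\nu$.
The substitution $t'=\lambda t$ then shows that translation by
$\lambda^\nu\in{\mathbb T}$ multiplies $P_v$ by a constant.
In both cases the components of $\{P_v=0\}$ have infinite stabilizers, so $X$
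is not one of them. The positivity of $L$ follows as before.

It remains to consider the places over $c$ and $c\mp k_j$ with $c\in S$, which
occur only when $C=X$.
Translation by $c$ preserves $X$ and multiplies $R$ by $\pm1$, so we may take
$c=0$.
The required estimates are Lemma \ref{le:two} and those of
Section \ref{sec:cancel}. They are local computations in the coordinates
$\xi_i$, in which $X$ is nowhere a straight line, and they remain valid.
The count in Section \ref{subsec:proof} now applies, with $\sum_v\mu_v$ taken
over the places above $S$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

Both examples use the identity
\begin{equation}\label{eq:vdm}
\sum_{\sigma\in\{\pm1\}^3}(\sigma_1l_1+\sigma_2l_2+\sigma_3l_3)
\prod_{i<j}(\sigma_il_i-\sigma_jl_j)=0 .
\end{equation}
The left hand side is antisymmetric and even in each $l_i$.
So it is divisible by $\prod_{i<j}(l_i^2-l_j^2)$, while its degree is only $4$.
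Note also that $\prod_{i<j}\sigma_i\sigma_j=1$ for $N=3$.

The first example shows that the assumption on linear factors is needed.
Products of linear forms already occur in the search \cite{Hi1}, and we claim
no novelty for the three-soliton part of the computation.

\begin{example}\label{ex:lines}
Let $P=xy(x+y)(x+3y)$. We show that $H_3$ vanishes on $X^3$.
This is clear if two of the $k_i$ lie on the same line.
Otherwise write $P=Q\,l$ with $l$ linear and $Q=x_1x_2x_3$, where $x_i$ is a
linear form vanishing on $k_i$ and $x_1+x_2+x_3=0$.
In the coordinates $(x_1,x_2,x_3)$ we have $k_1=\alpha(0,1,-1)$,
$k_2=\beta(-1,0,1)$ and $k_3=\gamma(1,-1,0)$. Then
\[
Q(k_1+k_2+k_3)\prod_{i<j}Q(k_i-k_j)
=\alpha^2\beta^2\gamma^2
(\beta^2-\alpha^2)(\alpha^2-\gamma^2)(\gamma^2-\beta^2).
\]
This does not change under $k_i\mapsto-k_i$.
So $H_3$ is a multiple of (\ref{eq:vdm}) with $l_i=l(k_i)$, and vanishes.

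Now take the following points of $X$, in the coordinates $(x,y)$:
\[
k_1=(6,0),\quad k_2=(0,-6),\quad k_3=(3,-3),\quad k_4=(-6,2).
\]
Each of $k_1+k_2$, $k_1+k_3$ and $k_1+k_4$ lies on $X$.
Hence only the two equal terms $\sigma=\pm(1,1,1,1)$ survive in $H_4$.
The sum of the $k_i$ is $(3,-7)$, and their differences are
\[
(6,6),\quad(3,3),\quad(12,-2),\quad(-3,-3),\quad(6,-8),\quad(9,-5).
\]
None of these seven points lies on $X$, so $H_4\ne0$.
\end{example}

The second example shows that Theorem \ref{th:main} (2) fails for repeated
factors, even when all the solitons are dispersive.

\begin{example}\label{ex:cube}
Let $P=xQ^3$ with $Q=y-x^3$, and let $k_i=(x_i,x_i^3)$. Then
\[
Q(k_i-k_j)=3x_ix_j(x_i-x_j),\qquad
Q(k_1+k_2+k_3)=-3\prod_{i<j}(x_i+x_j).
\]
Again $Q(k_1+k_2+k_3)\prod_{i<j}Q(k_i-k_j)$ is even in each $k_i$.
So $H_3=0$ on the curved component, by (\ref{eq:vdm}) with $l_i=x_i$.

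For $(x_1,x_2,x_3,x_4)=(1,2,3,4)$, the value of $H_4$ is a nonzero multiple of
$\sum sq^3w^4$, where the sum is over $\sigma$ with $\sigma_4=1$ and
\[
s=\sum_i\sigma_ix_i,\qquad q=Q(\sigma\cdot k),\qquad
w=\prod_{i<j}|\sigma_ix_i-\sigma_jx_j| .
\]
The terms with $s\neq0$ are as follows.
\[
\begin{array}{|c|ccccccc|}
\hline
\sigma_1\sigma_2\sigma_3 & {+}{+}{+} & {-}{+}{+} & {+}{-}{+} & {+}{+}{-}
& {-}{-}{+} & {-}{+}{-} & {-}{-}{-}\\
\hline
s & 10 & 8 & 6 & 4 & 4 & 2 & -2\\
q & -900 & -414 & -132 & -18 & 18 & 36 & 36\\
w & 12 & 120 & 540 & 840 & 600 & 2100 & 420\\
\hline
\end{array}
\]
They give $\sum sq^3w^4=2^{21}\,3^{13}\,5^5\,7^2\ne0$.
As a check, $\sum sqw^2=0$, which is the four-soliton condition for the KdV
equation.
\end{example}

\section{Summary}

We have shown that the three-soliton condition implies the $N$-soliton
condition for all $N$ in the following cases.
The first is that of a polynomial $P$ with no repeated factor and at most one
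linear factor. The second is that of any $P$ with no repeated factor, when at
most one soliton is nondispersive (Theorem \ref{th:main}).
The third is that of an irreducible difference or differential-difference
equation (Theorem \ref{th:diff}).
The mechanism is the bootstrap relation of Proposition \ref{pr:boot}.
It removes the poles that the ultradiscrete bound (\ref{eq:ud}) would allow,
and the bound at infinity then forces the Hirota sum to vanish.

Examples \ref{ex:lines} and \ref{ex:cube} disprove the unrestricted conjecture,
whether it is read on the whole dispersion manifold or on its curved part.
We have not decided whether $H_3=0$ on all of $X^3$ implies the existence of
dispersive $N$-soliton solutions when $P$ has repeated factors.
Nor have we treated reducible difference equations or coupled bilinear systems.

\appendix
\section{Translates of hypersurfaces}\label{app:hyp}

We prove Lemma \ref{le:geo}.
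A curved component is contained in no proper affine subspace.

(1) The closure of $Y'+Y$ is irreducible and contains $Y'+k$ for every
$k\in Y$. If it is not $V$, it equals each of these hypersurfaces.
Then $Y-Y$ lies in the proper subspace $S(Y')$, which is impossible.
The same argument applies to $-Y$.

(2) If $c\pm Y\subseteq X$, then $c\pm Y$ is one of the finitely many
components. For a fixed sign and a fixed component, any two such $c$ differ by
an element of $S(Y)$. Clearly $c=0$ occurs.

(3) A common factor gives components $Z,Z'$ with $Z+k=Z'$.
The vectors $k$ with this property form a coset of $S(Z)$ defined over $\F$.
Such a coset cannot contain a generic point of $Y$.

(4) Let $Q$ be an irreducible equation of $Y$.
The derivative $\partial_TQ$ vanishes on $Y$ and has smaller degree than $Q$.
So it is zero, and $Q$ is invariant under $\C T$.

(5) The closure of $\C Y$ is irreducible and contains $Y$.
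If it is not $V$, it equals $Y$, which is then a cone.
A planar cone would be the preimage of an irreducible one-dimensional cone in
the plane $V/S(Y)$. That is a line, so $Y$ would be linear. \hfill$\square$

\begin{thebibliography}{TTMS}

\bibitem[GRH]{GRH}
B.~Grammaticos, A.~Ramani and J.~Hietarinta,
A search for integrable bilinear equations: The Painlev\'e approach,
J. Math. Phys. {\bf 31} (1990) 2572--2578.

\bibitem[Hi1]{Hi1}
J.~Hietarinta,
A search for bilinear equations passing Hirota's three-soliton condition.
I. KdV-type bilinear equations,
J. Math. Phys. {\bf 28} (1987) 1732--1742.

\bibitem[Hi2]{Hi2}
J.~Hietarinta,
Introduction to the Hirota bilinear method,
in: Integrability of Nonlinear Systems,
Lecture Notes in Phys. {\bf 495}, Springer (1997) 95--103.

\bibitem[HZ]{HZ}
J.~Hietarinta and D.-J.~Zhang,
Hirota's method and the search for integrable partial difference equations.
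1. Equations on a $3\times3$ stencil,
J. Difference Equ. Appl. {\bf 19} (2013) 1292--1316.

\bibitem[H1]{H1}
R.~Hirota,
Exact solution of the Korteweg--de Vries equation for multiple collisions of
solitons,
Phys. Rev. Lett. {\bf 27} (1971) 1192--1194.

\bibitem[H2]{H2}
R.~Hirota,
The Direct Method in Soliton Theory,
Cambridge University Press (2004).

\bibitem[JM]{JM}
M.~Jimbo and T.~Miwa,
Solitons and infinite dimensional Lie algebras,
Publ. RIMS Kyoto Univ. {\bf 19} (1983) 943--1001.

\bibitem[KSY]{KSY}
A.~Kuniba, R.~Sakamoto and Y.~Yamada,
Tau functions in combinatorial Bethe ansatz,
Nucl. Phys. B {\bf 786} (2007) 207--266, arXiv:math/0610505.

\bibitem[Ma1]{Ma1}
W.-X.~Ma,
$N$-soliton solutions and the Hirota conditions in $(2+1)$-dimensions,
Opt. Quantum Electron. {\bf 52} (2020) 511.

\bibitem[Ma2]{Ma2}
W.-X.~Ma,
Soliton solutions by means of Hirota bilinear forms,
Partial Differ. Equ. Appl. Math. {\bf 5} (2022) 100220.

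\bibitem[Mi]{Mi}
J.~W.~Miles,
Resonantly interacting solitary waves,
J. Fluid Mech. {\bf 79} (1977) 171--179.

\bibitem[NZ]{NZ}
A.~C.~Newell and Y.~Zeng,
The Hirota conditions,
J. Math. Phys. {\bf 27} (1986) 2016--2021.

\bibitem[TTMS]{TTMS}
T.~Tokihiro, D.~Takahashi, J.~Matsukidaira and J.~Satsuma,
From soliton equations to integrable cellular automata through a limiting
procedure,
Phys. Rev. Lett. {\bf 76} (1996) 3247--3250.

\bibitem[ZZ]{ZZ}
A.~B.~Zamolodchikov and Al.~B.~Zamolodchikov,
Factorized $S$-matrices in two dimensions as the exact solutions of certain
relativistic quantum field theory models,
Ann. Phys. {\bf 120} (1979) 253--291.

\end{thebibliography}

\end{document}
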